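\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Invariant and ergodic measures for hypoelliptic $G$-diffusion processes in Hilbert spaces}
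\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an ergodic theorem of H\"ormander type for parabolic equations driven by a finite-dimensional $G$-Brownian motion. It applies, at every viscosity, to the two-dimensional Navier--Stokes equations with four forced modes of uncertain volatility. The invariant expectation is unique and is approached exponentially fast. The ergodic Bellman equation has a H\"older continuous solution, unique up to a constant, which governs the large time behaviour of the value function. For the Navier--Stokes equations, the invariant and ergodic expectations agree if and only if $G$ is linear.
\end{abstract}

\textbf{MSC-classification}: 60H15, 60G65, 37A25, 35Q30, 93E20

\section{Introduction}
Peng's $G$-Brownian motion \cite{P} describes a noise whose covariance is known only to lie in a given set, within which it may depend on the past in an arbitrary way. Hu, Li, Wang and Zheng \cite{HLWZ}, using also \cite{HW}, attached two sublinear expectations to a $G$-diffusion process $X$ in $\R^n$. These are the invariant and the ergodic expectation,
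\[
\bar\Lambda[f]=\lim_{t\to\infty}\E[f(X^x_t)],\qquad
\Lambda[f]=\lim_{T\to\infty}\frac1T\E\Big[\int_0^Tf(X^x_t)dt\Big],
\]
and they showed by example that the two can differ. Their hypothesis makes any two solutions approach each other exponentially fast.

In finite dimensions this contraction has since been replaced by ellipticity. Feng and Zhao \cite{FZ} treated the circle. Zhao and Zhao \cite{ZZ1,ZZ2} proved Harris theorems for sublinear semigroups and applied them to elliptic $G$-SDEs with a Lyapunov function. In infinite dimensions, the related ergodic control problems were solved for dissipative equations in \cite{CGT}, and for a controlled drift with non-degenerate noise in \cite{DHT,HMR}.

The classical theory needs neither contraction nor ellipticity. Hairer and Mattingly \cite{HM06,HM08,HM11} showed that a few forced directions suffice, provided that the drift spreads the noise through Lie brackets. Their main example is the vorticity equation on the two-dimensional torus,
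\begin{equation}\label{NS}
dX_t=\big(\nu\Delta X_t-\mathcal KX_t\cdot\nabla X_t\big)dt+\sum_{i=1}^dq_i\,dB^i_t ,
\end{equation}
where $\mathcal K$ is the Biot--Savart operator, $\nu>0$ is arbitrary, and the $q_i$ can be the four functions $\sin\theta_1$, $\cos\theta_1$, $\sin(\theta_1+\theta_2)$, $\cos(\theta_1+\theta_2)$.

We prove that their theorem holds under volatility uncertainty of any size. If $B$ in \eqref{NS} is a non-degenerate $G$-Brownian motion, then there is a unique invariant expectation $\bar\Lambda$, and
\[
\big|\E[f(X_t^x)]-\bar\Lambda[f]\big|\le C(1+\|x\|^p)e^{-ct}
\]
whenever the local Lipschitz constant of $f$ grows at most like $\|x\|^{p-1}$. This is the estimate obtained in \cite{HLWZ} for contracting equations. It is a case of a general result for equations in a Hilbert space whose brackets span a dense subspace (Theorems \ref{conv}, \ref{inv} and \ref{thNS}). We also construct $\Lambda$, solve the fully nonlinear ergodic Bellman equation (Theorem \ref{erg}), and determine when $\Lambda=\bar\Lambda$ (Theorem \ref{rigid}). To our knowledge, these are the first ergodic theorems for an infinite-dimensional hypoelliptic equation with uncertain or controlled volatility and no contraction.

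The proof in \cite{HM06} compensates a change of the initial point by a non-adapted shift of the noise, through Malliavin's integration by parts. That tool is not available here, because the volatility is an arbitrary measurable function of the past. We argue as follows. Over a short time the solution is, up to an error of high order, a function of the truncated signature of the noise. The signature is a $G$-diffusion on a finite-dimensional nilpotent group, and its semigroup has a H\"older smoothing effect. Balancing the two errors shows that, for small $\alpha$, the original semigroup turns $\alpha$-H\"older functions into functions which are $2\alpha$-H\"older along a given bracket. By parabolic compactness, finitely many brackets are enough for an inequality of Doeblin--Fortet type. No Malliavin calculus is used, even when $G$ is linear.

Several ingredients are classical: nilpotent approximation \cite{RS}, the Chen--Fliess expansion \cite{F}, the Choquet--Deny argument \cite{CD}, and the derivation of estimates from Liouville theorems by scaling \cite{S}. The passage from a Doeblin--Fortet inequality to a spectral gap adapts \cite{HM08,HMH}; see \cite{ZZ1,ZZ2} for Harris' argument under sublinear expectations. Compactness has been combined with a dense range condition in the linear setting in \cite{KNS,LLS}. H\"older estimates related to our Proposition \ref{holder} were recently proved by other methods for kinetic equations with measurable coefficients \cite{HZ,LMM}.

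Section 2 fixes notation. Section 3 contains the estimate on nilpotent groups. Invariant measures are treated in section 4 and ergodic measures in section 5.

\section{Preliminaries}
Let $B$ be the canonical process on $\Omega=C_0([0,\infty);\R^d)$, with filtration $(\mathcal F_t)$. Put
\[
\vartheta_t\omega=\omega_{t+\cdot}-\omega_t,\qquad B_t^*=\sup_{s\le t}|B_s|,\qquad \ell_t=\sqrt t+B^*_t .
\]
Write $G(M)=\frac12\max_{a\in\Gamma}\tr(aM)$, where $\Gamma$ is a compact convex set of symmetric matrices. We always assume:
\begin{description}
\item[(H1)] There are $0<\underline\sigma\le\bar\sigma$ such that $\underline\sigma^2I\le a\le\bar\sigma^2I$ for all $a\in\Gamma$.
\end{description}
Let $\cP$ be the set of laws under which $B$ is a martingale with $d\langle B\rangle_t=a_tdt$ and $a_t\in\Gamma$. Then $\E[\xi]=\sup_{P\in\cP}E_P[\xi]$ extends the $G$-expectation to Borel random variables \cite{DHP,NvH}. The set $\cP$ is tight and is invariant under $\omega\mapsto r\omega_{\cdot/r^2}$, and $\E[\ell_t^2]\le Ct$. We often use $\E[\xi]-\E[\xi']\le\E[\xi-\xi']$.

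\begin{theorem}[{\cite[Theorem 2.3, Proposition 3.1]{NvH}}]\label{dpp}
For $P\in\cP$, the conditional law of $\vartheta_t\omega$ given $\mathcal F_t$ belongs to $\cP$ almost surely. For Borel $\xi$ we have $\E[\xi]=\E[\E_t[\xi]]$, where $\E_t[\xi](\omega)=\E[\xi(\omega\otimes_t\cdot)]$ and $\otimes_t$ denotes concatenation at time $t$.
\end{theorem}

We need the standard support estimate, uniformly over $\cP$.

\begin{lemma}\label{supp}
For $\gamma\in\Omega$ and $T,\eps>0$, we have $\inf_{P\in\cP}P(\sup_{t\le T}|B_t-\gamma_t|<\eps)>0$.
\end{lemma}
\begin{proof}
We may take $\gamma$ smooth. Let $\psi_t=\eps^2-|B_t-\gamma_t|^2$, stopped when it reaches $0$. Before that time, It\^o's formula and (H1) show that the drift of $\psi^2$ is at least $4\underline\sigma^2\eps^2-C\psi\ge-C'\psi^2$ on $[0,T]$, with constants independent of $P$. Hence $e^{C't}\psi_t^2$ is a submartingale, and $P(\psi_T>0)\ge e^{-C'T}$.
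\end{proof}

We next recall the signature, in a form suited to additive noise. Let $\mathcal A_\infty$ be the real unital algebra generated by $e_0,\dots,e_d$ subject to $e_ie_j=e_je_i$ for $i,j\ge1$. Give $e_0$ weight $2$ and the other generators weight $1$. Let $\pi_k$ be the projection onto weights at most $k$. For a fixed $m\ge2$, let $\mathcal A=\pi_m\mathcal A_\infty$, with the product truncated by $\pi_m$ and with a Euclidean norm $\|\cdot\|$. Let $\N\subset\mathcal A$ be the nilpotent group whose Lie algebra is generated by $e_0,\dots,e_d$.

The dilation $\delta_r$ multiplies the component of weight $k$ by $r^k$ and is an automorphism of $\N$. With $(\log g)_k$ the component of weight $k$ of $\log g$, set
\[
|g|=\max_{k}\|(\log g)_k\|^{1/k},\qquad\text{so that}\quad|\delta_rg|=r|g|,\quad|g^n|\le n|g|.
\]
The coefficient $\tau(g)$ of $e_0$ defines a homomorphism $\N\to\R$, which plays the role of time. Put
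\[
\N_+=\{\tau\ge0\},\qquad \Z_k=\{z\in\N:\tau(z)=0,\ \pi_{k-1}z=1\}.
\]
Then $\Z_1=\ker\tau$ and $\Z_{m+1}=\{1\}$. Since $zg-gz=[z-1,g-1]$, we have
\begin{equation}\label{central}
zg\in gz\,\Z_{k+1}\qquad\text{for } z\in\Z_k,\ g\in\N.
\end{equation}
Write $v\cdot e=\sum_{i\ge1}v^ie_i$. For every $\omega\in\Omega$, the signature $S_t(\omega)$ is the solution of
\begin{equation}\label{sig}
S_t=\exp(B_t\cdot e)+\int_0^tS_s\,e_0\exp((B_t-B_s)\cdot e)\,ds .
\end{equation}
The path $R_t=S_t\exp(-B_t\cdot e)$ solves $\dot R_t=R_t\,\mathrm{Ad}_{\exp(B_t\cdot e)}e_0$. Hence $S_t\in\N$, $\tau(S_t)=t$, and $S_t$ is continuous in $\omega$. Uniqueness in \eqref{sig} gives
\[
S_{t+s}(\omega)=S_t(\omega)S_s(\vartheta_t\omega),\qquad S_{r^2t}(r\omega_{\cdot/r^2})=\delta_rS_t(\omega).
\]
By induction on $k$, the components of weight $k$ of $S_t$ and $S_t^{-1}$ are bounded by $C\ell_t^k$. In particular $|S_t|\le C\ell_t$.

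\section{A H\"older estimate on nilpotent groups}
We begin with a Liouville theorem. Let $\mathcal U$ be the set of functions $U:\N_+\to\R$ such that
\begin{equation}\label{harm}
U(1)=0,\qquad|U(gh)-U(g)|\le|h|^{1/2},\qquad U(g)=\E[U(gS_t)]
\end{equation}
for all $g,h\in\N_+$ and $t\ge0$.

\begin{lemma}\label{liou}
$\mathcal U=\{0\}$.
\end{lemma}
\begin{proof}
For $g,g'\in\N_+$, one of $g^{-1}g'$ and $g'^{-1}g$ lies in $\N_+$, so $\mathcal U$ is equicontinuous. The last identity in \eqref{harm} passes to locally uniform limits because $\E[|S_t|]<\infty$. Thus $\mathcal U$ is compact. It is also stable under $U\mapsto U(g\,\cdot)-U(g)$ for $g\in\N_+$.

We show by downward induction on $k$ that $U(gz)=U(g)$ for all $U\in\mathcal U$, $g\in\N_+$ and $z\in\Z_k$. This is trivial for $k=m+1$. Assume it for $k+1$, fix $z\in\Z_k$, and let $M=\max_{U\in\mathcal U}U(z)$. By stability under translation,
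\begin{equation}\label{M}
U(gz)-U(g)\le M\qquad\text{for all }U\in\mathcal U,\ g\in\N_+.
\end{equation}
Take a maximizer $U$, and put $\psi(g)=M-U(gz)+U(g)\ge0$. By \eqref{central} and the induction hypothesis, $U(zS_t)=U(S_tz)$. Therefore
\[
M=\E[U(S_tz)]-\E[U(S_t)]\le M-\inf_{P\in\cP}E_P[\psi(S_t)].
\]
By Lemma \ref{supp} and continuity, $\psi$ vanishes on the closure $\mathcal S$ of $\{S_t(\omega):t\ge0,\ \omega\in\Omega\}$.

The set $\mathcal S$ is a semigroup, is invariant under dilations, and contains $\exp(te_0)$ and $\exp(\pm te_i)$ for $t\ge0$, $i\ge1$. Krener's theorem \cite{K} states that the forward reachable set of a bracket generating family of vector fields has non-empty interior. So $\mathcal S$ has an interior point $g_0$. Given $n$, choose $r$ so large that $g_0\delta_{1/r}(z^i)\in\mathcal S$ for $0\le i<n$, and let $g=\delta_rg_0$. Then $\psi(gz^i)=0$ for these $i$, whence
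\[
nM=U(gz^n)-U(g)\le(n|z|)^{1/2}.
\]
Letting $n\to\infty$ gives $M\le0$. Applying \eqref{M} to $z$ and to $z^{-1}$ completes the induction.

Every $U\in\mathcal U$ is therefore a function of $\tau$ alone, and $\E[U(S_t)]=U(1)=0$ shows that $U=0$.
\end{proof}

\begin{proposition}\label{holder}
There is a constant $C$, depending on $m$ and $G$, such that for every continuous $\Psi:\N\to\R$ with compact support and every $z\in\ker\tau$,
\[
\big|\E[\Psi(zS_1)]-\E[\Psi(S_1)]\big|\le C\|\Psi\|_\infty|z|^{1/2}.
\]
\end{proposition}
\begin{proof}
By approximation, let $\Psi$ be smooth with $|\Psi|\le1$. For $0\le\tau(g)\le1$ put $U(g)=\E[\Psi(gS_{1-\tau(g)})]$. By Theorem \ref{dpp}, $U(g)=\E[U(gS_t)]$ for $t\le1-\tau(g)$. It suffices to bound, independently of $\Psi$,
\[
M(\Psi)=\sup\Big\{(1-\tau(gh))^{1/4}\,\frac{|U(gh)-U(g)|}{|h|^{1/2}}:\ g,h\in\N_+,\ h\ne1,\ \tau(gh)<1\Big\}.
\]

First, $M(\Psi)$ is finite. Indeed, smoothness and compact support give $|\Psi(gg')-\Psi(g)|\le C_\Psi\|g'-1\|$ for all $g,g'\in\N$. Let $|h|\le1$, $T=1-\tau(gh)$ and $t=\tau(h)\le C|h|^2$. Comparing both $ghS_T$ and $gS_{T+t}$ with $gS_T$, we get
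\[
|U(gh)-U(g)|\le C_\Psi\E\big[\|S_T^{-1}(h-1)S_T\|+\|S_t\circ\vartheta_T-1\|\big]\le C'_\Psi|h|.
\]
For $|h|>1$ we use $|U|\le1$.

Suppose that $M_n=M(\Psi_n)\to\infty$. Choose $g_n,h_n$ at which the quotient for $U_n$ is at least $M_n/2$, and set
\[
r_n=|h_n|,\qquad T_n=\frac{1-\tau(g_nh_n)}{r_n^2},\qquad b_n=M_nT_n^{-1/4}.
\]
Then $b_n\le2|U_n(g_nh_n)-U_n(g_n)|\le4$, so $T_n\to\infty$. On $\{0\le\tau<T_n\}$ define
\[
\tilde U_n(g)=b_n^{-1}\big(U_n(g_n\delta_{r_n}g)-U_n(g_n)\big).
\]
By scaling, $\tilde U_n(g)=\E[\tilde U_n(gS_t)]$ if $\tau(g)+t<T_n$. Since $1-\tau(g_n)\ge r_n^2T_n$, the definition of $M_n$ gives
\[
|\tilde U_n(gh)-\tilde U_n(g)|\le(1-\tau(gh)/T_n)^{-1/4}|h|^{1/2}.
\]
A subsequence thus converges locally uniformly to an element of $\mathcal U$, which is $0$ by Lemma \ref{liou}. But $|\delta_{1/r_n}h_n|=1$ and $|\tilde U_n(\delta_{1/r_n}h_n)|\ge1/2$. This is a contradiction.
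\end{proof}

\section{Invariant measures}
Let $H$ be a separable real Hilbert space and $A\ge I$ a self-adjoint operator with compact inverse. Put $\|x\|_k=\|A^{k/2}x\|$, and let $\cD$ be the Fr\'echet space on which all these norms are finite. Bounded subsets of $\cD$ are relatively compact. A map $\cD\to\cD$ is called smooth if its directional derivatives of all orders exist and are jointly continuous.

Fix a smooth map $F$ and linearly independent $q_1,\dots,q_d\in\cD$, and write $Qv=\sum v^iq_i$. We study
\begin{equation}\label{eq}
dX^x_t=F(X^x_t)dt+Q\,dB_t,\qquad X_0^x=x\in H.
\end{equation}
The noise is additive, so \eqref{eq} makes sense for each $\omega$. Let $\mathcal L$ be the ideal generated by $q_1,\dots,q_d$ in the Lie algebra generated by the vector fields $F,q_1,\dots,q_d$, with $[Y,Y']=DY'\,Y-DY\,Y'$. In addition to (H1), we assume in the rest of the paper:
\begin{description}
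\item[(H2)] (Energy bounds.) There are $\nu,C>0$, and for each $\eps>0$ a constant $C_\eps\ge0$, such that for $x,y\in\cD$,
\[
\langle F(x),x\rangle\le C-\nu\|x\|_1^2,\qquad
\langle F(x)-F(y),x-y\rangle\le(C_\eps+\eps\|x\|_1^2)\|x-y\|^2.
\]
\item[(H3)] (Parabolic regularity.) For all $x,\omega,T$, equation \eqref{eq} has a unique solution in $C([0,T];H)\cap C((0,T];\cD)$. It depends continuously on $(x,\omega)$ in $C([0,T];H)$. For each $R$, if $\|x\|,\|y\|,B_1^*\le R$, then $X_1^x$ lies in a bounded subset of $\cD$ depending only on $R$, and $\|X_1^x-X_1^y\|_1\le C_R\|x-y\|$. If $x$ ranges over a bounded subset of $\cD$ and $B_1^*\le R$, then $X^x_t$, $t\in[0,1]$, stays in a bounded subset of $\cD$.
\item[(H4)] (H\"ormander's condition.) For each $x\in\cD$, the space $\{Y(x):Y\in\mathcal L\}$ is dense in $H$.
\item[(H5)] (An accessible point.) There is $x_*\in H$ with the following property. For all $R,\eps>0$ there is $t>0$ such that, whenever $\|x\|\le R$, some $\omega$ satisfies $\|X_t^x(\omega)-x_*\|<\eps$.
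\end{description}
The constant $C_\eps$ may be large, so nearby solutions are allowed to separate exponentially fast. With $|Q|$ the Hilbert--Schmidt norm, put
\[
\eta=\frac{\nu}{8\bar\sigma^2|Q|^2},\qquad V(x)=e^{\eta\|x\|^2},\qquad \mathsf d(x,y)=(\|x-y\|\wedge1)(V(x)+V(y)).
\]

\begin{lemma}\label{est}
There are constants $C_0\ge1$ and $C_p$ such that:
\begin{description}
\item[(i)] $\E[V(X_t^x)^2]^{1/2}\le C_0V(x)^{e^{-\nu t}}$ and $\E[\|X^x_t\|^p]\le C_p(1+e^{-\nu t/2}\|x\|^p)$ for $t\ge0$, $p\ge1$;
\item[(ii)] for $t\le1$ we have $\mathsf d(X^x_t,X^y_t)\le(\|x-y\|\wedge1)Z_t$, where $Z_t=Z_t^{x,y}$ satisfies
\[
\E[Z_t^2]^{1/2}\le C_0\big(V(x)^{e^{-\nu t}}+V(y)^{e^{-\nu t}}\big).
\]
\end{description}
\end{lemma}
\begin{proof}
Fix $P\in\cP$ and $t$. Let $k_s=2\eta e^{-\nu(t-s)}$ and $M_s=2\int_0^sk_r\langle X_r,Q\,dB_r\rangle$. The choice of $\eta$ gives $d\langle M\rangle_s\le\nu k_s\|X_s\|_1^2ds$. Apply It\^o's formula to $k_s\|X_s\|^2$ on $[s_0,t]$, use (H2), and let $s_0\downarrow0$. This yields
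\[
2\eta\|X_t\|^2+\frac\nu2\int_0^tk_s\|X_s\|_1^2ds\le2\eta e^{-\nu t}\|x\|^2+C+M_t-\frac12\langle M\rangle_t,
\]
with $C$ independent of $t$, $x$ and $P$. Since $E_P[\exp(M_t-\frac12\langle M\rangle_t)]\le1$, both bounds in (i) follow.

Take $\eps=\eta\nu e^{-\nu}/2$ and $J^x_t=\exp\int_0^t(C_\eps+\eps\|X_s^x\|_1^2)ds\ge1$. The same inequality gives $\E[(J_t^xV(X^x_t))^2]\le CV(x)^{2e^{-\nu t}}$ for $t\le1$. By (H2) and symmetry, $\|X_t^x-X^y_t\|\le\min(J^x_t,J^y_t)\|x-y\|$. So (ii) holds with $Z_t=J^x_tV(X^x_t)+J^y_tV(X^y_t)$.
\end{proof}

\begin{lemma}\label{acc}
Fix $R>0$. The laws of $X^x_t$ under $P$, for $t\ge1$, $\|x\|\le R$ and $P\in\cP$, form a tight family. For each open ball $O$ centred at $x_*$ there are $\kappa,t_0>0$ such that $P(X_t^x\in O)\ge\kappa$ for all $t\ge t_0$, $\|x\|\le R$ and $P\in\cP$.
\end{lemma}
\begin{proof}
The variables $\|X^x_{t-1}\|$ and $B_1^*\circ\vartheta_{t-1}$ are uniformly bounded in probability. By (H3), so is $\|X_t^x\|_1$, which proves tightness. Take a compact set $K$ to which all these laws give mass at least $1/2$, and let $t_1$ be the time given by (H5) for $K$ and $O$. By continuity and Lemma \ref{supp}, each point of $K$ has a neighbourhood on which $y\mapsto\inf_PP(X_{t_1}^y\in O)$ is bounded away from zero. So this function is at least some $2\kappa>0$ on $K$. For $t\ge t_1+1$, condition at time $t-t_1$ and use Theorem \ref{dpp}.
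\end{proof}

For $\alpha\in(0,1]$, let $\mathcal C_\alpha$ be the space of functions $\ph:H\to\R$ such that
\[
[\ph]=[\ph]_\alpha:=\sup_{x\ne y}\frac{|\ph(x)-\ph(y)|}{\mathsf d(x,y)^\alpha}<\infty.
\]
To treat $\bar\Lambda$ and $\Lambda$ together, we define for $f,\ph\in\mathcal C_\alpha$
\[
T^f_t\ph(x)=\E\Big[\int_0^tf(X_s^x)ds+\ph(X^x_t)\Big],\qquad T_t=T_t^0.
\]
Lemma \ref{est} and Jensen's inequality give
\begin{equation}\label{short}
[T_t^f\ph]\le C_0^\alpha([\ph]+[f]),\qquad t\le1,
\end{equation}
and $T^f_{t+s}=T^f_tT^f_s$ by Theorem \ref{dpp}.

We now connect \eqref{eq} with the signature. On smooth maps $\phi:\cD\to\cD$, let $L_0\phi=D\phi\,F$ and $L_i\phi=D\phi\,q_i$. The operators $L_1,\dots,L_d$ commute, so $e_i\mapsto L_i$ extends to a representation $g\mapsto L_g$ of $\mathcal A_\infty$. For $y\in\cD$ define the linear map
\[
\Pi_y:\mathcal A\to\cD,\qquad \Pi_y(g)=(L_g\mathrm{Id})(y).
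\]

\begin{lemma}\label{taylor}
If $K\subset\cD$ is bounded, then $\|X_t^y-\Pi_y(S_t)\|\le C_{K,m}\ell_t^{m+1}$ for $y\in K$, $t\le1$ and $B_t^*\le1$.
\end{lemma}
\begin{proof}
We prove by induction on $k=-1,0,\dots,m$ that, for every smooth $\phi$,
\[
\phi(X^y_t)=(L_{\pi_kS_t}\phi)(y)+O(\ell_t^{k+1})\quad\text{in }H.
\]
By (H3), applied to $\omega$ stopped at $t$, the solution stays in a fixed compact subset of $\cD$ up to time $t$. This gives the case $k=-1$. It also shows that $X-QB$ is $C^1$ with values in $\cD$. Differentiating $s\mapsto\phi(X_s+Q(B_t-B_s))$ and then using Taylor's formula, we obtain
\begin{align*}
\phi(X_t)&=\phi(y+QB_t)+\int_0^tD\phi\big(X_s+Q(B_t-B_s)\big)F(X_s)\,ds\\
&=\sum_{l\le k}\frac1{l!}\big((B_t\cdot L)^l\phi\big)(y)+\sum_{l\le k-2}\frac1{l!}\int_0^t\big(L_0((B_t-B_s)\cdot L)^l\phi\big)(X_s)\,ds+O(\ell_t^{k+1}).
\end{align*}
Apply the hypothesis of order $k-2-l$ to the finitely many maps $L_0L_{i_1}\cdots L_{i_l}\phi$. The error is $O(t\,\ell_t^l\,\ell_t^{k-1-l})=O(\ell_t^{k+1})$. By \eqref{sig}, the main terms add up to $(L_{\pi_kS_t}\phi)(y)$.
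\end{proof}

For each $Y\in\mathcal L$ there is a Lie polynomial $\mathsf y\in\mathcal A_\infty$, in which the coefficient of $e_0$ is zero, such that $L_{\mathsf y}\phi=D\phi\,Y$. We say that $Y$ has weight at most $j$ if $\mathsf y$ can be chosen with $\pi_j\mathsf y=\mathsf y$. The next result, the main step of the paper, doubles the H\"older exponent along $Y$.

\begin{proposition}\label{gain}
Let $Y\in\mathcal L$ have weight at most $j$, let $\alpha\le1/(8j)$, and let $K\subset\cD$ be bounded. There is $C$ such that for all $f,\ph\in\mathcal C_\alpha$, $y\in K$ and $\rho\in(0,1]$,
\[
\big|T_1^f\ph(y+\rho Y(y))-T_1^f\ph(y)\big|\le C([\ph]+[f])\rho^{2\alpha}.
\]
\end{proposition}
\begin{proof}
Assume $[\ph]+[f]\le1$, and set
\[
m=4j,\qquad r=\rho^{1/(2j)},\qquad s=r^2,\qquad u=T^f_{1-s}\ph .
\]
Then $T_1^f\ph=T^f_su$ and $[u]\le C_0$. Adding constants to $f$ and $\ph$, we arrange $f(0)=u(0)=0$, so that $|f|+|u|\le CV$. Put
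\[
y_0=y,\quad y_1=y+\rho Y(y),\qquad z_0=1,\quad z_1=\exp(\rho\mathsf y)\in\ker\tau .
\]
We claim that on $E=\{B_s^*\le1\}$,
\begin{equation}\label{lift}
\|X_s^{y_i}-\Pi_y(z_iS_s)\|\le C\ell_s^m,\qquad i=0,1.
\end{equation}
For $i=0$ this is Lemma \ref{taylor}. For $i=1$ the same lemma allows us to replace $X_s^{y_1}$ by $\Pi_{y_1}(S_s)$, and
\begin{align*}
\Pi_{y_1}(S_s)&=\Pi_y(S_s)+\rho\,(L_{\mathsf y}L_{S_s}\mathrm{Id})(y)+O(\rho^2),\\
\Pi_y(z_1S_s)&=\Pi_y(S_s)+\rho\,\Pi_y(\pi_m(\mathsf yS_s))+O(\rho^2).
\end{align*}
The middle terms differ only by words of weight greater than $m$. These involve components of $S_s$ of weight greater than $3j$, so the difference is $O(\rho\,\ell_s^{3j})$. Since $\rho\le\ell_s^{2j}$ and $\ell_s\le2$, \eqref{lift} follows.

On $E$, the elements $z_iS_s$ lie in a compact subset of $\N$ independent of $\rho$. Let $\chi$ be a continuous function with compact support which equals $1$ on that set, and put $\Psi(g)=\chi(g)u(\Pi_y(g))$. Then $\|\Psi\|_\infty\le C$, and by \eqref{lift},
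\[
\big|T^f_su(y_i)-\E[\Psi(z_iS_s)]\big|\le Cs+C\E[\ell_s^{m\alpha}]+C\E[V(X^{y_i}_s)\one_{E^c}]\le Cr^{m\alpha}.
\]
Here we used $m\alpha\le1/2$, $\E[\one_{E^c}]\le Cr^2$, the Cauchy--Schwarz inequality and Lemma \ref{est}.

By scaling, $\E[\Psi(z_iS_s)]=\E[(\Psi\circ\delta_r)(\delta_{1/r}(z_i)S_1)]$. Moreover $|\delta_{1/r}z_1|\le C\rho^{1/j}/r=Cr$. Proposition \ref{holder} therefore gives
\[
\big|\E[\Psi(z_1S_s)]-\E[\Psi(S_s)]\big|\le Cr^{1/2}\le Cr^{m\alpha}.
\]
Since $r^{m\alpha}=\rho^{2\alpha}$, the result follows.
\end{proof}

\begin{lemma}\label{DF}
There are $\alpha,\rho_0\in(0,1]$ such that for $f,\ph\in\mathcal C_\alpha$ and $\|x-y\|\le\rho_0$,
\[
|T_2^f\ph(x)-T_2^f\ph(y)|\le\big(2^{-\alpha}[\ph]+2C_0[f]\big)\,\mathsf d(x,y)^\alpha .
\]
\end{lemma}
\begin{proof}
Let $0<\rho=\|x-y\|\le1$ and $\Sigma=V(x)+V(y)\ge2$. Normalize $[\ph]+[f]=1$ and put $u=T_1^f\ph$, so that $[u]\le C_0^\alpha$. The integral of $f$ over $[0,1]$ contributes at most $C_0[f]\mathsf d(x,y)^\alpha$. It is thus enough to prove
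\begin{equation}\label{goal}
\E\big[|u(X_1^x)-u(X_1^y)|\big]\le(\rho\Sigma/2)^\alpha .
\end{equation}
The constants $R$, $R'$ and $\eps$ below are chosen before $\alpha$ and do not depend on it.

By Lemma \ref{est} and Jensen's inequality, the left side of \eqref{goal} is at most $(2C_0^2\rho\Sigma^{e^{-\nu}})^\alpha$. So \eqref{goal} holds for $\Sigma\ge R$ if $R$ is large.

Now let $\Sigma<R$. Since $\E[Z_1^2]\le C_0^2R^2$, we can choose $R'$ such that $E=\{B_1^*\le R'\}$ satisfies $C_0\E[Z_1\one_{E^c}]\le1/4$. By (H3), on $E$ the points $X_1^x$ and $X^y_1$ lie in a fixed compact set $K\subset\cD$, and $(X_1^y-X_1^x)/\rho$ lies in a fixed compact set $K'\subset H$. Choose $\eps\in(0,1]$ such that $8C_0\eps V\le1$ at all points of $H$ within distance $1$ of $K$. By (H4), the open sets
\[
\{(w,\xi)\in\cD\times H:\|Y(w)-\xi\|<\eps\},\qquad Y\in\mathcal L,
\]
cover $K\times K'$. Take a finite subcover, given by $Y_1,\dots,Y_n$. Let $j$ bound their weights, and fix $\alpha=1/(8j)$.

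For each $\omega\in E$ there is $i$ such that $w=X_1^x+\rho Y_i(X^x_1)$ satisfies $\|w-X_1^y\|\le\eps\rho$. Hence
\[
|u(w)-u(X_1^y)|\le\big(C_0\mathsf d(w,X_1^y)\big)^\alpha\le(\rho/4)^\alpha,
\]
while $|u(w)-u(X_1^x)|\le C\rho^{2\alpha}$ by Proposition \ref{gain}. Consequently, for every $\omega$,
\[
|u(X_1^x)-u(X_1^y)|\le\rho^\alpha\big(\tfrac14\one_E+C_0Z_1\one_{E^c}\big)^\alpha+C\rho^{2\alpha}.
\]
By Jensen's inequality the expectation is at most $(\rho/2)^\alpha+C\rho^{2\alpha}$. For $\rho$ below some $\rho_0$ this is at most $\rho^\alpha$, which proves \eqref{goal}.
\end{proof}

We fix this $\alpha$ from now on.

\begin{theorem}\label{gap}
Under \emph{(H1)--(H5)}, there are $C,c>0$ such that for all $f,\ph\in\mathcal C_\alpha$ and $t\ge0$,
\[
[T_t^f\ph]\le Ce^{-ct}[\ph]+C[f].
\]
\end{theorem}
\begin{proof}
\textbf{Step 1.} Let $\osc\ph=\sup_{x,y}|\ph(x)-\ph(y)|/(V(x)+V(y))^\alpha$. By Lemma \ref{est}, $\osc T_t^f\ph\le C_0(\osc\ph+t[f])$ for all $t$. We use this bound when $\|x-y\|>\rho_0$ and Lemma \ref{DF} otherwise. With $C_1=C_0\rho_0^{-\alpha}$, induction on $k\ge1$ gives
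\begin{equation}\label{LY}
[T^f_{2k}\ph]\le\max\{2^{-\alpha}[\ph],\,C_1\osc\ph\}+C(k)[f].
\end{equation}
Put $W=V^\alpha$. For an $\eps\in(0,1]$ to be chosen, define
\[
|\ph|_\eps=\sup_{x,y}\frac{|\ph(x)-\ph(y)|}{2+\eps W(x)+\eps W(y)},\qquad
\|\ph\|_*=\max\Big\{|\ph|_\eps,\frac{[\ph]}{8C_1}\Big\}.
\]
Then $\osc\ph\le4|\ph|_\eps\le4[\ph]/\eps$. So $\|\cdot\|_*$ is equivalent to $[\,\cdot\,]$, and \eqref{LY} implies
\begin{equation}\label{part1}
[T^f_{2k}\ph]/(8C_1)\le2^{-\alpha}\|\ph\|_*+C(k)[f].
\end{equation}

\textbf{Step 2.} By Lemma \ref{est}, there is $R$ such that $\E[W(X^x_t)]\le W(x)/2+R/8$ for all $t\ge1$. Choose an open ball $O$ centred at $x_*$ with $8C_1\mathsf d^\alpha\le1$ on $O\times O$. By Lemma \ref{acc}, fix $t=2k$ and $\kappa>0$ such that $P(X_t^x\in O)\ge\kappa$ whenever $W(x)\le R$ and $P\in\cP$. Finally let $\eps=\min\{1,\kappa/(4R)\}$.

Suppose that $\|\ph\|_*\le1$. After subtracting the constant $\inf(\ph+1+\eps W)$, we have $|\ph|\le1+\eps W$. The values of $\ph$ on $O$ differ by at most $1$. So one of $\ph$ and $-\ph$ is at most $1/2$ on $O$, and is therefore at most $1+\eps W-\frac12\one_O$ on $H$. Writing $\Sigma=W(x)+W(y)$, we get
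\[
T_t\ph(x)-T_t\ph(y)\le\E[\ph(X_t^x)]+\E[-\ph(X^y_t)]\le2+\eps\Big(\frac\Sigma2+\frac R4\Big)-\frac\kappa2\one_{\{\Sigma<R\}}.
\]
The right side is at most $2+\frac34\eps\Sigma$ if $\Sigma\ge R$, and at most $2-\kappa/4$ if $\Sigma<R$. Hence $|T_t\ph|_\eps\le\beta\|\ph\|_*$ for all $\ph$, with a constant $\beta<1$.

\textbf{Step 3.} We may take $f(0)=0$, and then $|T_t^f\ph-T_t\ph|\le C[f]W$. Together with Step 2 and \eqref{part1}, this gives
\[
\|T^f_t\ph\|_*\le\max\{\beta,2^{-\alpha}\}\|\ph\|_*+C[f].
\]
Iterate this inequality, and use \eqref{short} for the intermediate times.
\end{proof}

As in \cite{HLWZ}, for an integer $p\ge1$ let $C_{p,Lip}(H)$ consist of the functions with
\[
|f(x)-f(y)|\le K_f(1+\|x\|^{p-1}+\|y\|^{p-1})\|x-y\|.
\]
They satisfy $[f]\le C_pK_f$.

\begin{theorem}\label{conv}
Under \emph{(H1)--(H5)}, there is $c>0$ with the following property. For every $f\in C_{p,Lip}(H)$ there is a number $\bar\Lambda[f]$ such that
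\[
\big|\E[f(X_t^x)]-\bar\Lambda[f]\big|\le C_pK_f(1+\|x\|^p)e^{-ct},\qquad x\in H,\ t\ge0.
\]
\end{theorem}
\begin{proof}
We may assume $K_f=1$, $f(0)=0$ and $c\le\nu/2$. By Theorem \ref{gap} and Lemma \ref{est}, for all $s\ge0$,
\[
|T_{t+s}f(y)-T_tf(x)|\le[T_tf]\,\E[\mathsf d(X^y_s,x)^\alpha]\le Ce^{-ct}(V(x)+V(y)).
\]
So $T_tf(x)$ has a limit $\bar\Lambda[f]$ independent of $x$, and $|T_tf-\bar\Lambda[f]|\le Ce^{-ct}V$.

To improve the weight, let $s=\nu^{-1}\log(1+\|x\|^2)$. Then $\E[V(X_s^x)]\le C$ and $e^{cs}\le1+\|x\|$. For $t\ge s$ we write $T_t=T_sT_{t-s}$ and obtain the bound $Ce^{-c(t-s)}$. For $t<s$, Lemma \ref{est}(i) gives the bound $C(1+e^{-ct}\|x\|^p)$, and $1\le e^{-c(t-s)}$.
\end{proof}

Let $\cH$ be the space of functions on $H$ which have polynomial growth and are uniformly continuous on bounded sets. For $f\in\cH$, a cut-off followed by an inf-convolution gives an integer $p$ and, for each $\eps>0$, a bounded Lipschitz function $f_\eps$ with
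\begin{equation}\label{approx}
|f(x)-f_\eps(x)|\le\eps(1+\|x\|^p).
\end{equation}
By Lemma \ref{est}(i) and Theorem \ref{conv}, $T_t$ maps $\cH$ into itself, and $\bar\Lambda$ extends to $\cH$ in such a way that
\begin{equation}\label{unif}
\lim_{t\to\infty}\sup_x\frac{|T_tf(x)-\bar\Lambda[f]|}{1+\|x\|^p}=0.
\end{equation}

\begin{definition}
An invariant expectation for $X$ is a sublinear expectation $\tilde{\mathbb E}$ on $\cH$, that is, a monotone, constant preserving and sublinear map $\cH\to\R$, with $\tilde{\mathbb E}[T_tf]=\tilde{\mathbb E}[f]$ for all $f\in\cH$ and $t\ge0$.
\end{definition}

\begin{theorem}\label{inv}
Under \emph{(H1)--(H5)}, $\bar\Lambda$ is the unique invariant expectation for $X$. There is a convex, weakly compact set $\bar\Theta$ of probability measures on $H$, with uniformly bounded moments of every order, such that
\[
\bar\Lambda[f]=\max_{\mu\in\bar\Theta}\int_Hf\,d\mu,\qquad f\in\cH.
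\]
\end{theorem}
\begin{proof}
As the limit of $T_tf(0)$, the functional $\bar\Lambda$ is a sublinear expectation and is invariant. If $\tilde{\mathbb E}$ is invariant, then by \eqref{unif}, as $t\to\infty$,
\[
|\tilde{\mathbb E}[f]-\bar\Lambda[f]|=|\tilde{\mathbb E}[T_tf-\bar\Lambda[f]]|\le o(1)\,\tilde{\mathbb E}[1+\|x\|^p].
\]
This proves uniqueness.

Let $\bar\Theta$ be the closed convex set of probability measures $\mu$ with $\int fd\mu\le\bar\Lambda[f]$ for all bounded Lipschitz $f$. Testing with $\|x\|^p\wedge n$ bounds their moments, and \eqref{approx} extends the inequality to $\cH$. Testing with $1\wedge n\,\mathrm{dist}(x,K)$, for the compact sets $K$ given by Lemma \ref{acc}, shows that $\bar\Theta$ is tight. Given $f\in\cH$, choose $P_n\in\cP$ with $E_{P_n}[f(X^0_n)]\to\bar\Lambda[f]$. The laws of $X_n^0$ under $P_n$ have a weak limit point $\mu$. It belongs to $\bar\Theta$, and $\int fd\mu=\bar\Lambda[f]$ by uniform integrability.
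\end{proof}

We turn to the Navier--Stokes equations. Let $H$ be the space of mean zero functions in $L^2(\mathbb T^2)$, where $\mathbb T^2=\R^2/2\pi\mathbb Z^2$, and let $A=-\Delta$. Let $\mathcal Z=-\mathcal Z$ be a finite subset of $\mathbb Z^2\setminus\{0\}$, and let $q_1,\dots,q_d$ be a basis of the span of $\sin(k\cdot\theta)$ and $\cos(k\cdot\theta)$, $k\in\mathcal Z$. The condition on $\mathcal Z$ below is that of \cite[Theorem 2.1]{HM06}. It holds for $\mathcal Z=\{\pm(1,0),\pm(1,1)\}$.

\begin{theorem}\label{thNS}
Suppose that $\mathcal Z$ generates the group $\mathbb Z^2$ and contains two vectors of different lengths. Then \eqref{NS} satisfies \emph{(H2)--(H5)} for every $\nu>0$. Thus Theorems \ref{conv} and \ref{inv} hold for \eqref{NS}, for every $G$ satisfying \emph{(H1)}.
\end{theorem}
\begin{proof}
Here $F(x)=\nu\Delta x+N(x,x)$, with $N(x,y)=-\mathcal Kx\cdot\nabla y$ and $\langle N(x,y),y\rangle=0$. Hence $\langle F(x),x\rangle=-\nu\|x\|_1^2$. In particular, (H5) holds with $x_*=0$ and $\omega=0$. For $\zeta=x-y$, Ladyzhenskaya's inequality gives
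\[
|\langle N(\zeta,x),\zeta\rangle|\le\|\mathcal K\zeta\|_{L^4}\|x\|_1\|\zeta\|_{L^4}\le C\|x\|_1\|\zeta\|^{3/2}\|\zeta\|_1^{1/2}.
\]
Therefore
\begin{equation}\label{diff}
\langle F(x)-F(y),\zeta\rangle\le-\frac\nu2\|\zeta\|_1^2+C\|x\|_1^{4/3}\|\zeta\|^2,
\end{equation}
which proves (H2).

Pathwise existence, uniqueness and continuous dependence are classical; see \cite[Chapter 2]{KS}. We recall how the bounds in (H3) are obtained. Let $v=X-QB$ and $B_1^*\le R$. We have $\langle N(X,X),v\rangle=\langle N(X,QB),v\rangle$, and $\|N(x,x)\|_{k-1}\le C\|x\|_1\|x\|_k$ for $k\ge1$. So, on $[0,1]$,
\begin{align*}
\frac d{dt}\|v\|^2+\nu\|v\|_1^2&\le C_R(1+\|v\|^2),\\
\frac d{dt}\|v\|_k^2+\nu\|v\|_{k+1}^2&\le C_{R,k}(1+\|v\|_1^2)(1+\|v\|_k^2).
\end{align*}
By Gronwall's lemma, bounds on $\|v\|_k$ propagate. The integral of $\|v\|_{k+1}^2$ provides an early time at which the next norm is bounded, so induction on $k$ bounds all norms at positive times. For $\zeta=X^x-X^y$, \eqref{diff} gives $\int_0^1\|\zeta\|_1^2dt\le C_R\|x-y\|^2$. The bound $\|N(x,y)\|\le C\|x\|_1\|y\|_1$ gives
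\[
\frac d{dt}\|\zeta\|_1^2\le C(\|X^x\|_1^2+\|X^y\|_1^2)\|\zeta\|_1^2 .
\]
These two estimates imply $\|\zeta_1\|_1\le C_R\|x-y\|$.

If $\xi,\xi'$ are constant fields in $\mathcal L$, then so is $[\xi,[\xi',F]]=N(\xi,\xi')+N(\xi',\xi)$. After complexification, for $\xi=e^{ik\cdot\theta}$ and $\xi'=e^{il\cdot\theta}$ this field equals
\[
\pm(k_1l_2-k_2l_1)(|k|^{-2}-|l|^{-2})\,e^{i(k+l)\cdot\theta}.
\]
So the set of modes in $\mathcal L$ contains $\mathcal Z$, and contains the sum of any two of its elements which are non-collinear and of different lengths. Under our condition on $\mathcal Z$, such a set is all of $\mathbb Z^2\setminus\{0\}$ by \cite[Section 4]{HM06}. This proves (H4).
\end{proof}

\section{Ergodic measure}
We keep (H1)--(H5), and write $\cH_\alpha=\cH\cap\mathcal C_\alpha$. For $f\in C_{p,Lip}(H)$, the operators $T^f_t$ preserve $\cH_\alpha$. Consider the ergodic Bellman equation
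\begin{equation}\label{HJB}
G(Q^*D^2v\,Q)+\langle F(x),Dv\rangle+f(x)=\lambda.
\end{equation}
We understand it in the sense of dynamic programming: a solution is a pair $(v,\lambda)\in\cH_\alpha\times\R$ with $T_t^fv=v+\lambda t$ for all $t\ge0$.

Two facts will be used repeatedly. First, Lemma \ref{acc} shows that
\begin{equation}\label{pos}
\psi\in\cH,\quad\psi\ge0,\quad\psi(x_*)>0\quad\Longrightarrow\quad\bar\Lambda[-\psi]<0.
\end{equation}
Second, suppose that $\sup_n[\ph_n]<\infty$ and that the $\ph_n$ have a common polynomial bound. By the Arzel\`a--Ascoli theorem, a subsequence converges, uniformly on compact sets, to an element of $\cH_\alpha$. By tightness and the moment bounds, $\bar\Lambda[\ph_n]$ and $T^f_t\ph_n(x)$ converge to the corresponding values along this subsequence.

\begin{lemma}\label{forget}
For $f\in C_{p,Lip}(H)$ and $\ph,\ph'\in\cH_\alpha$, the function $w_t=T^f_t\ph-T^f_t\ph'$ converges to a constant as $t\to\infty$, uniformly on compact sets.
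\end{lemma}
\begin{proof}
By Theorem \ref{gap}, $[w_t]$ is bounded, and $|w_t|\le T_t|\ph-\ph'|$ gives a common polynomial bound. Let $w$ be any limit point as $t\to\infty$. Since $w_{t+s}\le T_sw_t$, invariance shows that $\bar\Lambda[w_t]$ decreases to a limit $M$, and so $\bar\Lambda[w]=M$. Letting $s\to\infty$ in the same inequality gives $w\le\bar\Lambda[w_t]$ for every $t$, hence $w\le M$. By \eqref{pos} with $\psi=M-w$, we get $w(x_*)=M$. Thus $w$ attains its maximum at $x_*$. Exchanging $\ph$ and $\ph'$ shows that it also attains its minimum there. So every limit point is the constant $M$.
\end{proof}

\begin{theorem}\label{erg}
Assume \emph{(H1)--(H5)}, and let $f\in C_{p,Lip}(H)$.
\begin{description}
\item[(i)] There is a number $\Lambda[f]$ such that, for all $x\in H$ and $T>0$,
\[
\Big|\frac1T\E\Big[\int_0^Tf(X_t^x)dt\Big]-\Lambda[f]\Big|\le\frac{C_pK_f(1+\|x\|^p)}{T}.
\]
\item[(ii)] Equation \eqref{HJB} has a solution $(v,\lambda)$. Necessarily $\lambda=\Lambda[f]$, and $v$ is unique up to an additive constant.
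\item[(iii)] For every $\ph\in\cH_\alpha$ there is a constant $c_\ph$ such that $T^f_t\ph-\lambda t\to v+c_\ph$, uniformly on compact sets.
\end{description}
\end{theorem}
\begin{proof}
Assume $K_f=1$ and $f(0)=0$, and let $u_t=T^f_t0$. By Theorem \ref{gap}, $[u_t]\le C$. Since $u_{t+s}=T_s^fu_t$,
\[
|u_{t+s}(0)-u_s(0)-u_t(0)|\le\E\big[|u_t(X_s^0)-u_t(0)|\big]\le C.
\]
By the subadditive lemma there is $\lambda=:\Lambda[f]$ with $|u_t(0)-\lambda t|\le C$. Hence $|\lambda|\le C$ and $|u_t-\lambda t|\le CV$. Take $s=\nu^{-1}\log(1+\|x\|^2)$ as before. Splitting the time interval at $s\wedge t$ gives
\[
|u_t(x)-\lambda t|\le C\int_0^s(1+e^{-\nu r/2}\|x\|^p)dr+C\E[V(X^x_s)]\le C(1+\|x\|^p).
\]
This is (i).

For $h>0$, Lemma \ref{forget} shows that $u_{t+h}-u_t=T^f_tu_h-T^f_t0$ converges to a constant. By (i), this constant is $\lambda h$. So any limit point $v$ of $u_t-\lambda t$ satisfies $T_h^fv=v+\lambda h$ for all $h$. Lemma \ref{forget} with $\ph'=v$ now gives (iii). Applying (iii) to another solution proves the uniqueness in (ii).
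\end{proof}

By \eqref{approx}, the ergodic expectation $\Lambda$ extends to a sublinear expectation on $\cH$. Subadditivity of $\E$ gives $\Lambda\le\bar\Lambda$. The proof of Theorem \ref{inv}, with time averages of laws in place of laws, represents $\Lambda$ by a convex, weakly compact set $\Theta\subset\bar\Theta$ of ergodic measures. The functional $\Lambda$ also bounds the time averages along single trajectories, whatever the volatility.

\begin{corollary}
For $f\in C_{p,Lip}(H)$, $x\in H$ and every $P\in\cP$, almost surely,
\[
-\Lambda[-f]\le\liminf_{T\to\infty}\frac1T\int_0^Tf(X^x_t)dt\le\limsup_{T\to\infty}\frac1T\int_0^Tf(X^x_t)dt\le\Lambda[f].
\]
\end{corollary}
\begin{proof}
Let $(v,\lambda)$ solve \eqref{HJB}, and put $\xi_n=\int_n^{n+1}f(X_t)dt-\lambda+v(X_{n+1})-v(X_n)$. These variables are bounded in $L^2(P)$, and $E_P[\xi_n|\mathcal F_n]\le0$ by Theorem \ref{dpp}. The strong law for martingales gives $\limsup_n n^{-1}\sum_{i<n}\xi_i\le0$. By the Borel--Cantelli lemma, $v(X_n)$ and $\int_n^{n+1}|f(X_t)|dt$ are $o(n)$. This proves the upper bound. The lower bound is the upper bound for $-f$.
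\end{proof}

Finally we compare the two expectations. The quartic test function below comes from the Ornstein--Uhlenbeck example in \cite{HLWZ}.

\begin{theorem}\label{rigid}
Assume \emph{(H1)--(H5)}, and suppose that each $\langle F(\cdot),q_i\rangle$ extends to an element of some $C_{p,Lip}(H)$. Then $\Lambda=\bar\Lambda$ if and only if $G$ is linear. In particular, this holds for the Navier--Stokes equations of Theorem \ref{thNS}.
\end{theorem}
\begin{proof}
For \eqref{NS}, $\langle F(x),q\rangle=\nu\langle x,\Delta q\rangle+\langle x,\mathcal Kx\cdot\nabla q\rangle$ is a continuous quadratic polynomial on $H$, so the extra assumption holds. If $G$ is linear, then $\Lambda=\bar\Lambda$ by Fubini's theorem.

Otherwise $\Gamma$ has more than one element, so there is $\zeta\in\R^d$ for which $\langle a\zeta,\zeta\rangle$ is not constant on $\Gamma$. Let $\sigma_-^2<\sigma_+^2$ be its extreme values, attained at $a^-$ and $a^+$. Let $P^\pm$ be the Wiener measures with these covariances. Choose $q$ in the range of $Q$ with $Q^*q=\zeta$, and set
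\[
\xi(x)=\langle x-x_*,q\rangle,\qquad b(x)=\langle F(x),q\rangle,\qquad f=-4\xi^3b-6\sigma_+^2\xi^2 .
\]
For $X=X^{x_*}$ we have $\xi(X_t)=\int_0^tb(X_s)ds+\langle\zeta,B_t\rangle$. It\^o's formula gives
\[
E_P\Big[\int_0^Tf(X_t)dt\Big]\le-E_P[\xi(X_T)^4],\qquad P\in\cP,
\]
with equality for $P=P^+$. The right side is bounded in $T$. Hence $\Lambda[f]=0$.

Let $T^+_t$ and $\bar\Lambda^+$ be the linear semigroup and the linear invariant expectation for $\Gamma=\{a^+\}$. Then $\bar\Lambda^+\le\bar\Lambda$, and the equality case above gives $\bar\Lambda^+[f]=0$. As $t\downarrow0$, $\xi(X_t)-\langle\zeta,B_t\rangle$ is $O(t)$ in every $L^p(P^\pm)$. Therefore
\[
E_{P^\pm}[f(X_t)]=-6\sigma_+^2\sigma_\pm^2\,t+O(t^{3/2}).
\]
For small $t$, the non-negative function $\psi=T_tf-T_t^+f$ is thus positive at $x_*$. By \eqref{pos} for $\bar\Lambda^+$, we have $\bar\Lambda^+[\psi]>0$. We conclude that
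\[
\bar\Lambda[f]=\bar\Lambda[T_tf]\ge\bar\Lambda^+[T_tf]=\bar\Lambda^+[f]+\bar\Lambda^+[\psi]>0=\Lambda[f].
\]
\end{proof}

\begin{remark}{\upshape
The constants $\alpha$ and $c$ come from compactness arguments and are not explicit, and no rate is claimed in Theorem \ref{erg}(iii). Equations with multiplicative noise, or with a drift against $d\langle B\rangle$, are not covered.}
\end{remark}

\end{document}
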